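\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm,braket,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{Exact recall and sharp capacity of the quantum Hopfield network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hopfield network of $d$ neurons can be held in a quantum memory as copies of a density matrix on $\log_2 d$ qubits. Existing algorithms that complete a partial pattern from such a memory are approximate, with a cost polynomial in the inverse error $1/\epsilon$. Here we show that recall can be exact. Whenever the $M$ stored patterns are linearly independent on the known neurons, our algorithm returns the stored pattern with zero error or reports failure. The number of copies is logarithmic in the inverse failure probability, and the gate count is polylogarithmic in both $d$ and $1/\epsilon$. We also determine the capacity of the memory. For long random patterns with a fraction $a$ of the neurons known, the best fidelity with which any algorithm recovers the erased part from $n$ copies tends to $\min\{1,an/M^2\}$. The exact algorithm works down to the threshold $n=M^2/a$, so even its leading constant is optimal. We illustrate the method on closely related genetic sequences.
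\end{abstract}

\maketitle

\section{INTRODUCTION}

Recovering a whole pattern from a fragment is one of the oldest tasks in machine learning. The Hopfield network~\cite{hopfield} solves it by adding all training patterns into one matrix of synaptic weights, from which a pattern is later retrieved by its content. Such a memory is judged by the accuracy of its recall and by the number of patterns that it can hold.

Quantum information offers a compact way to hold large matrices. A positive matrix of dimension $d$ is, after normalization, a state of $\lceil\log_2 d\rceil$ qubits. Copies of that state can generate the corresponding Hamiltonian evolution~\cite{lmr,kimmel}, and so can drive subroutines such as matrix inversion~\cite{hhl}.

Rebentrost, Bromley, Weedbrook and Lloyd~\cite{rbwl} joined these ideas in the quantum Hopfield network qHop. They identified the Hebbian weights of $M$ patterns with a density matrix $\rho$, and relaxed recall from erasures to a regularized linear system. Their main result is that the solution of this system can be prepared to error $\epsilon$ in time
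\begin{equation}\label{eq:old}
T_{\rm qHop}\in\bigO\left({\rm poly}\left(M,\log d,1/\epsilon,1/\mu\right)\right),
\end{equation}
where $\mu$ is an eigenvalue cutoff. The solution is itself only an estimate of the stored pattern, because it contains crosstalk from the other patterns.

Algorithms that act on copies of a state have advanced considerably since then. Singular value transformation~\cite{gslw}, combined with the simulation of queries by copies~\cite{gp,samplizer,twz}, recalls orthogonal patterns from $\tilde{\bigO}(M^2/\epsilon)$ copies of $\rho$. Optimal purity amplification~\cite{lthc,ssw} gives the same scaling. All these methods pay a factor $1/\epsilon$, and for density matrix exponentiation that factor is known to be necessary~\cite{kimmel}.

In this article we show that it is not necessary for recall. We recast recall as finding the kernel of an $M\times M$ matrix, which is a problem that can be solved from copies without approximation. The resulting algorithm outputs the stored pattern exactly, even when the patterns are strongly correlated, and it replaces $1/\epsilon$ in Eq.~\eqref{eq:old} by $\log(1/\epsilon)$. We then find the optimal recall fidelity for random patterns at every load. It has a sharp transition, which fixes the capacity of $n$ copies at $\sqrt{an}$ patterns when a fraction $a$ of the neurons is known. Our algorithm attains this capacity. It builds on random purification~\cite{twz}, antisymmetrization~\cite{msm,antisym} and port-based teleportation~\cite{ih,ssmh,multicopy}.

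\section{Neural networks}

Consider $M\geq2$ training patterns $\bm x^{(m)}\in\{1,-1\}^d$. The Hebbian weighting matrix is
\begin{equation}
W=\frac{1}{Md}\sum_{m=1}^M\bm x^{(m)}\big(\bm x^{(m)}\big)^{\intercal}-\frac{\I}{d}.
\end{equation}
We work with noise-free erasures, as in Ref.~\cite{rbwl}. One stored pattern is revealed on a set $\mathcal L$ of $l=ad$ neurons, with $0<a<1$. We call this pattern $\bm x^{(1)}$; the numbering is not available to the algorithm. Let $P$ project onto the known neurons and let $Q=\I-P$.

The overlaps of the patterns on the known neurons form the matrix
\begin{equation}
\Gamma_{mm'}=\frac1l\sum_{i\in\mathcal L}x^{(m)}_ix^{(m')}_i ,
\end{equation}
and $\Gamma'$ denotes the corresponding matrix for the erased neurons. Our algorithm needs one assumption: the smallest eigenvalue $\omega$ of $\Gamma$ is positive. Equivalently, the known parts of the patterns are linearly independent.

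\section{Quantum Hebbian learning}

Each pattern is encoded as $\ket{x^{(m)}}=d^{-1/2}\sum_ix_i^{(m)}\ket i$, so that the trained network is the state~\cite{rbwl}
\begin{equation}
\rho=W+\frac{\I}{d}=\frac1M\sum_{m=1}^M\ket{x^{(m)}}\bra{x^{(m)}} .
\end{equation}
We put $\Lambda=M\Vert\rho\Vert\leq M$. The memory consists of $n$ copies of $\rho$. These may be supplied directly, or each may be made by preparing a randomly chosen training state. The target splits into a normalized \emph{cue} $\ket c$ and a normalized erased part $\ket\phi$,
\begin{equation}
\ket{x^{(1)}}=\sqrt a\ket c+\sqrt{1-a}\ket\phi .
\end{equation}
We assume circuits of size ${\rm poly}(\log d)$ that prepare $\ket c$ and test membership of $\mathcal L$.

Instead of exponentiating $\rho$, we purify it. Tang, Wright and Zhandry~\cite{twz} give a channel that maps $n$ copies of any state of rank at most $M$ exactly to $n$ copies of one uniformly random purification in $\mathbb C^d\otimes\mathbb C^M$. It can be implemented to error $\epsilon$ with ${\rm poly}(n,\log d,\log(1/\epsilon))$ gates. For the Hebbian state it yields $n$ copies of
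\begin{equation}\label{eq:psi}
\ket{\Psi}=\frac1{\sqrt M}\sum_{m=1}^M\ket{x^{(m)}}\otimes U\ket m ,
\end{equation}
where the Haar-random unitary $U$ is unknown but common to all copies. We call the two factors the neuron register and the label register. Projecting a label register onto $\ket u:=U\ket1$ leaves its neuron register in $\ket{x^{(1)}}$. The task is to perform this projection without knowing $u$.

\section{The Hopfield network}

We first recall what the matrix inversion approach computes. With zero thresholds, it minimizes $\bm x^\intercal(\gamma\I-W)\bm x$ subject to $P\bm x=P\bm x^{(1)}$, for a regularization parameter $\gamma>\Vert W\Vert$. Put $\gamma'=\gamma+1/d$. The condition for a minimum is $(\gamma'-Q\rho Q)Q\bm x=Q\rho P\bm x^{(1)}$, and substitution shows that
\begin{equation}\label{eq:relaxed}
Q\bm x=\sum_m\alpha_mQ\bm x^{(m)},\qquad
\bm\alpha=a\left[M\gamma'-(1-a)\Gamma'\right]^{-1}\Gamma\ket1 .
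\end{equation}
We call the patterns orthogonal if $\Gamma=\Gamma'=\I$. In that case the erased entries have the right signs, but are attenuated by the factor $a/(M\gamma'-1+a)$. In general all patterns contribute.

There is another way to single out the pattern. It is the only direction in the support of $\rho$ whose known part is proportional to the cue. As in the classical projection rule~\cite{pgd,ks}, only the span of the patterns matters. Define the projector
\begin{equation}
C=P-\ket c\bra c ,
\end{equation}
which detects disagreement with the cue. If $C$ is measured on a neuron register of $\ket\Psi$ and fires, the label is left in the unnormalized state $U\sigma U^\dagger$, where
\begin{equation}
\sigma=\frac aM\left(\Gamma-\Gamma\ket1\bra1\Gamma\right).
\end{equation}
The first row and column of $\sigma$ vanish. The remaining block is $a/M$ times the Schur complement of $\Gamma_{11}=1$, and the inverse of this complement is a principal block of $\Gamma^{-1}$. Hence the kernel of $U\sigma U^\dagger$ is spanned by $u$, and the nonzero eigenvalues $q_1,\dots,q_{M-1}$ satisfy
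\begin{equation}\label{eq:nstar}
q_i\geq q:=\frac{a\omega}M,\qquad
n_*:=\sum_{i}\frac1{q_i}=\frac Ma\sum_{m\neq1}(\Gamma^{-1})_{mm} .
\end{equation}
In particular $M(M-1)/a\leq n_*\leq M(M-1)/(a\omega)$. The number $n_*$ will turn out to govern the cost of exact recall.

\section{The quantum Hopfield network}
\label{sec:alg}

The algorithm purifies all $n=n_1+n_{\rm b}N$ copies. It uses the first $n_1$ to make $h=sn_{\rm b}$ copies of the complex conjugate $\ket{\bar u}$, which we call \emph{keys}. The other copies are divided into $n_{\rm b}$ batches of size $N$, and each batch receives $s$ keys. The parameters are set in the next section.

\emph{Step 1: collecting labels.} Measure $C$ on the first $n_1$ neuron registers, and keep the $K$ labels for which it fires. Their state is supported on $(u^\perp)^{\otimes K}$. Measure their Young diagram $\lambda$ by weak Schur sampling. It has at most $M-1$ rows. Report failure unless $\lambda_{M-1}\geq h$.

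\emph{Step 2: making keys.} Apply the Schur transform~\cite{bch}, reset the permutation register to a standard tableau with first column $1,\dots,M-1$, and undo the transform. The state remains in $(u^\perp)^{\otimes K}$, and its first $M-1$ registers are now antisymmetric. The space $\wedge^{M-1}u^\perp$ is one-dimensional, so these registers hold a pure state. The other registers have the diagram $\lambda$ with one column removed. We can therefore repeat the operation $h$ times.

To each antisymmetric state apply the isometry $\wedge^{M-1}\mathbb C^M\to\mathbb C^M$ that sends the ordered wedge of all basis vectors other than $\ket m$ to $(-1)^{m-1}\ket m$. By the cofactor expansion of a determinant, the resulting vector $v$ obeys $\sum_mv_mw_m=0$ for every $w\in u^\perp$. Thus $v=\bar u$ up to a phase. This identification also underlies the conjugation of unknown unitaries~\cite{msm}.

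\emph{Step 3: selecting the pattern.} We call the $N$ label registers of a batch its \emph{ports}. On the symmetric subspace of the $s$ keys, let $\hat b_m$ be the bosonic annihilation operator for the mode $\ket m$. For port $j$ define
\begin{equation}\label{eq:ports}
B_j=\sum_{m}\hat b_m\otimes\bra m_j,\qquad
G_j=\sum_{i\neq j}B_i^\dagger B_i+\Xi_j+s+M-1 .
\end{equation}
Here $\Xi_j$ is the length of the first row of the Young diagram of the ports other than $j$. The operator $G_j$ acts on those ports and on $s-1$ keys. We show in Appendix~\ref{app:ports} that
\begin{equation}\label{eq:povm}
\sum_{j=1}^NB_j^\dagger G_j^{-1}B_j\leq\I .
\end{equation}
So the operators $(2G_j)^{-1/2}B_j$, together with a failure outcome, form a measurement. Perform it on every batch. If some batch gives an outcome $j$, output the neuron register of that port. Otherwise report failure.

On the keys $\ket{\bar u}^{\otimes s}$, the operator $B_j$ removes one key and applies $\sqrt s\bra u$ to port $j$. By Eq.~\eqref{eq:psi}, this leaves neuron register $j$ in the state $\ket{x^{(1)}}$, and $G_j$ acts only on other registers. The output is therefore \emph{exactly} the stored pattern, for every $U$ and every choice of parameters. A poor choice of parameters can only make failure more likely.

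\section{Algorithm Efficiency}
\label{sec:eff}

\emph{Number of copies.} Fix a failure probability $\delta\in(0,1)$, a number $\eta\in(0,1]$ and an integer $s\geq\Lambda+1$. Set
\begin{align}
n_{\rm b}&=\left\lceil6\ln\frac2\delta\right\rceil,\qquad N=\left\lceil M+\frac{2M^2}s\right\rceil,\qquad h=sn_{\rm b},\nonumber\\
n_1&=\left\lceil(1+\eta)n_*+\frac{2}{\eta q}\left[2h+h\ln\left(1+\frac Mh\right)+\ln\frac2\delta\right]\right\rceil .\label{eq:params}
\end{align}
Any known upper bounds may replace $n_*$, $1/q$ and $\Lambda$. Appendix~\ref{app:keys} shows that Step 1 fails with probability at most $\delta/2$. Appendix~\ref{app:ports} shows that each batch succeeds with probability at least $1/6$. For fixed $U$ the batches are independent, so all of them fail with probability at most $e^{-n_{\rm b}/6}\leq\delta/2$.

Taking $s=M+1$ and $\eta=1$, we conclude that for \emph{every} training set with $\omega>0$, exact recall succeeds with probability at least $1-\delta$ from
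\begin{equation}\label{eq:general}
n\in\bigO\left(\frac{M^2}{a\omega}\log\frac2\delta\right)
\end{equation}
copies. If $\Lambda$, $1/a$ and $1/\omega$ stay bounded as $M$ grows, the choice $s=\lceil\sqrt M\rceil$ and $\eta=M^{-1/4}$ gives
\begin{equation}\label{eq:sharp}
n=n_*+\bigO\left(M^{7/4}\log M\,\log\frac2\delta\right).
\end{equation}
This is $(1+o(1))n_*$ even for $\delta=\exp(-M^{1/5})$.

\emph{Run time.} The neuron registers are touched only by the purification, the measurements of $C$, and the final selection. Schur transforms on the labels take ${\rm poly}(n,M,\log(1/\epsilon))$ gates~\cite{bch}. The isometry in Step 2 is implemented by sorting the $M-1$ registers reversibly. This leaves the record of the permutation in a fixed state, and the sorted list is then exchanged for its missing index, with the required sign.

For Step 3, the operators $B_j$ and $G_j$ are built from the symmetrizer of the keys, polynomially many two-register terms, and a Schur transform. They thus have efficient block encodings with normalization ${\rm poly}(n)$. The spectrum of $G_j$ lies between $1$ and ${\rm poly}(n)$, so singular value transformation gives such an encoding of $\sum_j\ket j\otimes(2G_j)^{-1/2}B_j$. By Eq.~\eqref{eq:povm} this operator has norm at most $1/\sqrt2$, and uniform singular value amplification removes the normalization. Both operations cost ${\rm poly}(n,\log(1/\epsilon))$ gates~\cite{gslw}. With $\delta=\epsilon/2$, the stored pattern is prepared to trace distance $\epsilon$ in time
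\begin{equation}\label{eq:new}
T\in\bigO\left({\rm poly}\left(M,\log d,\log\frac1\epsilon,\frac1{a\omega}\right)\right).
\end{equation}

\emph{Optimality for exact recall.} Consider any algorithm that never gives a wrong output on training sets with $\omega>0$, where we allow complex amplitudes. Ours is such an algorithm. Appendix~\ref{app:zero} shows that, on each training set whose erased parts are also linearly independent,
\begin{equation}\label{eq:zerolb}
\Pr[\text{success}]\leq\Pr\left[Z_1+\dots+Z_{M-1}\leq n\right],
\end{equation}
where the $Z_i$ are independent geometric variables with means $1/q_i$. Their sum has mean $n_*$ and variance at most $n_*/q$. By Chebyshev's inequality, in the regime of Eq.~\eqref{eq:sharp} the success probability tends to zero when $n$ is below $n_*$ by any constant factor.

\emph{Capacity.} One might hope to do better by tolerating errors or by exploiting binary patterns. Let the patterns be independent and uniform in $\{1,-1\}^d$. Let $F$ be the largest average fidelity $\E\bra\phi\rho_{\rm out}\ket\phi$ that any quantum channel on $\rho^{\otimes n}$ can reach. The channel may depend arbitrarily on the classical description of the cue. Fix $a\in(0,1)$ and $\kappa>0$, and let $M\to\infty$ with $an/M^2\to\kappa$ and $d/M^4\to\infty$. Then
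\begin{equation}\label{eq:law}
F\longrightarrow\min\{1,\kappa\}.
\end{equation}
For $\kappa<1$, the average fidelity with the full pattern $\ket{x^{(1)}}$ is moreover at most $a+(1-a)\kappa+o(1)$.

Both claims for $\kappa<1$ are proved in Appendices~\ref{app:game} and~\ref{app:value}, and the case $\kappa=1$ follows by monotonicity in $n$. For $\kappa>1$, note that $\E\Vert\Gamma-\I\Vert_F^2\leq M^2/l$, and similarly for $\Gamma'$. With probability tending to one, $\omega$ and $\Lambda$ are therefore $1+o(1)$ and $n_*=(1+o(1))M^2/a$. Measuring $Q$ on a recalled pattern gives $\ket\phi$ with probability $1-a$. We compensate by enlarging $n_{\rm b}$ by the factor $1/(1-a)$, and Eq.~\eqref{eq:sharp} gives $F\to1$.

A memory of $n$ copies thus has the sharp capacity
\begin{equation}
M_{\rm c}=\sqrt{an}.
\end{equation}
Below it, recall is exact and efficient. Above it, no algorithm approaches unit fidelity, whatever its run time.

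\section{Output}

The output is the pure state $\ket{x^{(1)}}$, together with a classical flag that certifies success. Reading out all $d$ amplitudes would remove the logarithmic dependence on $d$. As in Ref.~\cite{rbwl}, one would instead use the state in a swap test, measure a few observables, or pass it to another quantum algorithm. Exact recall means that such measurements carry no bias from crosstalk or regularization.

These uses often need several copies of the output. Every successful batch gives one, so it suffices to increase $n_{\rm b}$. In Eq.~\eqref{eq:params} the term $n_*$ is then paid only once. For orthogonal patterns we can also recover the qHop state of Eq.~\eqref{eq:relaxed} without error. It is obtained by a filter that attenuates the erased amplitudes and succeeds with probability at least $a$.

\section{Comparison}

We compare with the strongest earlier methods known to us, at fixed $a$ and for orthogonal patterns, where they have no crosstalk. The original qHop uses $\bigO(1/\epsilon^3)$ calls to a simulated evolution, and at $\gamma=1$ the erased part has weight of order $1/M^2$ in its output. Reference~\cite{rbwl} notes that direct access to $\rho$ removes $M$ from Eq.~\eqref{eq:old}. Equation~\eqref{eq:law} shows that a factor $M^2$ must return once the erased part is to be extracted.

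A more recent route prepares $Q\rho\ket c=M^{-1}\sqrt{a(1-a)}\ket\phi$ by amplitude amplification, with $\tilde\bigO(M)$ queries to a state preparation unitary for $\rho$. Since $t$ queries can be simulated with $\bigO(t^2/\epsilon)$ copies~\cite{twz}, the cost is $\tilde\bigO(M^2/\epsilon)$. Alternatively, $\ket{x^{(1)}}$ is the top eigenvector of $(\I-C)\rho(\I-C)$, with gap $a/M$. Purity amplification~\cite{lthc,ssw} then uses $\bigO(M^2/\epsilon)$ copies. Our algorithm uses $(1+o(1))M^2/a$ copies and makes no error when it succeeds.

The closest work to Steps 1 and 2 is by Bene Watts \emph{et al.}~\cite{antisym}, who prepare the antisymmetric state over the support of an unknown mixed state from a stream of copies. Our keys are such states for $U\sigma U^\dagger$. One could also antisymmetrize $\rho$ itself and then measure $C$ on each register, but this isolates the pattern only with probability $a^{M-1}$. Step 3 combines probabilistic port-based teleportation~\cite{ih,ssmh}, which has one key and many ports, with multicopy teleportation~\cite{multicopy}, which has many keys and one port.

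Our lower bounds concern access through the weights $\rho$. An algorithm that can request individual training states may compare them with the cue one by one and bypass the network. Memories that store patterns in basis states~\cite{vm,trug} use order $d$ qubits and form a different model. Finally, we claim no speedup over classical algorithms with sampling and query access to the patterns, for which low-rank problems are known to be easy~\cite{chia}.

\section{Application}

Reference~\cite{rbwl} proposed the recognition of viral RNA as an application. Sequences of related strains are strongly correlated, which is a difficult case for Hebbian learning. As a model, let any two of the $M$ encoded strains have the same overlap $\varrho\in(0,1)$ on both the known and the erased neurons. Then $\Gamma=\Gamma'$ has the eigenvalue $1+(M-1)\varrho$ once, and otherwise $1-\varrho$.

Let $\bar{\bm x}$ be the mean of the patterns. Equation~\eqref{eq:relaxed} gives
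\begin{equation}
Q\bm x\propto Q\bar{\bm x}+\xi\,Q\big(\bm x^{(1)}-\bar{\bm x}\big),\qquad
0<\xi\leq\frac{1-\varrho}{1+(M-1)\varrho},
\end{equation}
for every $\gamma>\Vert W\Vert$. For large $M$, even a perfect implementation of qHop fills the gaps with the mean sequence, and the fidelity of its erased part with $\ket\phi$ tends to $\varrho$. Here $\omega=1-\varrho$, so by Eq.~\eqref{eq:general} our algorithm returns the individual strain exactly from $\bigO\big(M^2\log(2/\delta)/[a(1-\varrho)]\big)$ copies, for any sequence length.

\section{DISCUSSION}

We have shown that a Hopfield network stored as copies of its Hebbian density matrix can recall from erasures without error. The run time is polylogarithmic in both the number of neurons and the inverse precision. For random patterns the optimal fidelity is $\min\{1,an/M^2\}$ in the limit, so exact recall costs no more, to leading order, than recall with vanishing error.

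The method has limitations. It needs the number $M$ and a cue free of bit flips, since a corrupted cue generally leaves $\sigma$ without a kernel. It holds all $n$ copies at once, whereas qHop consumes them one at a time, and we have not optimized the polynomial in Eq.~\eqref{eq:new}. For correlated patterns it does not prepare the regularized state of Eq.~\eqref{eq:relaxed}; it prepares the pattern which that state estimates. The capacity law is proved for $M=o(d^{1/4})$, which includes the range $M={\rm poly}(\log d)$ in which qHop is efficient. The capacity for noisy cues and for larger $M$ remains open.

\appendix

\section{The Number of Keys}
\label{app:keys}

Put $r=M-1$. Consider an infinite random word in which each position independently holds the letter $i\in\{1,\dots,r\}$ with probability $q_i$, and is otherwise blank. Weak Schur sampling has the same distribution as the Robinson--Schensted--Knuth (RSK) shape of a word drawn from the spectrum~\cite{ow2}. So $\lambda$ is distributed as the shape of the first $n_1$ positions, with blanks deleted. By Greene's theorem~\cite{greene}, $\lambda_r\geq h$ exactly when these positions contain $h$ disjoint subsequences $r,r-1,\dots,1$. Decreasing subsequences were used for rank testing in Ref.~\cite{ow1}. For $h=1$, waiting for each letter in turn gives
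\begin{equation}\label{eq:fullrank}
\Pr[\lambda_r\geq1]=\Pr[Z_1+\dots+Z_r\leq n_1].
\end{equation}

For general $h$ we use the recursion for queues in series~\cite{gw}. Let $t(j,i)$ be the first position after $\max\{t(j-1,i),t(j,i-1)\}$ that holds the letter $r+1-i$, with $t(0,i)=t(j,0)=0$. If $t(h,r)\leq n_1$, these positions form the required subsequences.

Passing to the next occurrence of a letter is a monotone map, so it commutes with taking a maximum. Hence $t(h,r)$ is a maximum over the monotone lattice paths from $(1,1)$ to $(h,r)$. The value of a path is the time needed to meet its letters in order. This is a sum of $h+r-1$ independent geometric variables, among which every letter occurs at least once. The number of paths is $\binom{h+r-2}{h-1}\leq[e(1+M/h)]^h$.

Let $v=\eta q/(1+\eta)$. Since $v/q_i\leq\eta/(1+\eta)$,
\begin{equation}
\E(1-v)^{-Z_i}=\frac1{1-v/q_i}\leq e^{(1+\eta)v/q_i}.
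\end{equation}
By Markov's inequality, a fixed path exceeds $n_1$ with probability at most $\exp\{-v[n_1-(1+\eta)n_*]+\eta h\}$. A union bound, with $v\geq\eta q/2$, gives
\begin{equation}
\Pr[\lambda_r<h]\leq\exp\left\{2h+h\ln\left(1+\frac Mh\right)-\frac{\eta q}2\left[n_1-(1+\eta)n_*\right]\right\}\leq\frac\delta2 .
\end{equation}

\section{The Port Measurement}
\label{app:ports}

We first prove Eq.~\eqref{eq:povm}. Let $\pi_{ij}$ swap two ports. Put $H=\sum_iB_i^\dagger B_i$ and $Y_j=\sum_{i\neq j}\pi_{ij}$. The eigenvalue of $Y_j$ is the content, column minus row, of the box that port $j$ adds to the diagram of the other ports~\cite{ov}. Hence $Y_j\leq\Xi_j$. The operators $H$, $Y_j$ and $\Xi_j$ commute with each other.

The bosonic commutation relations give $B_jB_j^\dagger=s-1+M$ on $s-1$ keys. For $i\neq j$ they give $B_jB_i^\dagger B_i=B_i^\dagger B_iB_j+B_j\pi_{ij}$. Summing over $i$, we find
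\begin{equation}\label{eq:intertwine}
G_jB_j=B_j(H+\Xi_j-Y_j).
\end{equation}

Let ${\rm U}(M)$ act by the defining representation on each port and by its conjugate on each key, and let permutations act on the ports. By Schur--Weyl duality and Pieri's rule, this joint representation is multiplicity free. Both $H$ and the left side of Eq.~\eqref{eq:povm} commute with it, so both are scalars on each irreducible block.

Let $\Pi$ project onto a block on which $H=\chi$. If $\chi=0$, every $B_j$ vanishes on the block. Otherwise Eq.~\eqref{eq:intertwine} gives
\begin{equation}
\sum_j\tr\left[\Pi B_j^\dagger G_j^{-1}B_j\right]
=\sum_j\tr\left[B_j^\dagger B_j\,(\chi+\Xi_j-Y_j)^{-1}\Pi\right]
\leq\frac1\chi\tr[H\Pi]=\tr\Pi .
\end{equation}
The scalar is therefore at most one, as claimed.

We now bound the success probability $p$ of a batch. Each port is in a state $\tau$ with $\bra u\tau\ket u=1/M$ and $\Vert\tau\Vert=\Lambda/M$. Hence
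\begin{equation}
p=\frac{Ns}{2M}\langle G_1^{-1}\rangle\geq\frac{Ns}{2M\langle G_1\rangle},
\end{equation}
where the averages are taken in the product of $s-1$ keys and $\tau^{\otimes(N-1)}$. Each $B_i^\dagger B_i$ has mean $(s-1)/M$. O'Donnell and Wright~\cite{ow2} show that weak Schur sampling on $N$ copies of $\tau$ gives a first row of expected length at most $N\Vert\tau\Vert+2\sqrt N$. Using $2\sqrt N\leq N/M+M$, we obtain
\begin{equation}
\langle G_1\rangle\leq\frac{Ns}M+s+2M+\frac{N(\Lambda+1)}M,\qquad
p\geq\frac12\left[1+\frac MN+\frac{2M^2}{Ns}+\frac{\Lambda+1}s\right]^{-1}\geq\frac16 .
\end{equation}

\section{Lower Bound for Exact Recall}
\label{app:zero}

Fix $P$ and $c$. Call an $M$-dimensional subspace $\mathcal U\subset\mathbb C^d$ valid if $P$ is injective on it and $c\in P\mathcal U$. Its solution is the vector $x\in\mathcal U$ with $Px=c$. Let $E$ be any Kraus operator of the successful branch of an algorithm that never errs. Then $E$ maps $\mathcal U^{\otimes n}$ into the line through $x$, for every valid $\mathcal U$.

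Now let $\mathcal U$ be the support of $\rho$, with $Q$ injective on it, and let $\mathcal W=C\mathcal U$. We extend operators on $\mathcal W$ by the identity on $\mathcal W^\perp$. Take $g\in{\rm GL}(\mathcal W)$ and a possibly oblique projection $g_0$ of $\mathcal W$ whose kernel is spanned by one vector $w$. We claim that $E$ vanishes on $(g_0g\,\mathcal U)^{\otimes n}$.

Indeed, choose $y'\in g\,\mathcal U$ with $Py'=w$, and put $y=g_0y'=Qy'\neq0$. For any $z\in\mathbb C$, the space $g_0g\,\mathcal U$ has a basis consisting of $x+zy$, $y$, and $M-2$ vectors whose known parts span $g_0\mathcal W$. Replacing $y$ by $y+\varepsilon w$ gives a valid subspace with solution $x+zy$. Letting $\varepsilon\to0$, we see that $E$ maps $(g_0g\,\mathcal U)^{\otimes n}$ into the line through $x+zy$. This holds for every $z$, which proves the claim.

Let $\mathcal V$ be the ${\rm GL}(\mathcal W)$-module generated by $\mathcal U^{\otimes n}$. Consider an irreducible submodule whose diagram has at most $M-2$ rows. Its highest weight vector does not involve the last basis vector of $\mathcal W$, so it is fixed by some $g_0^{\otimes n}$. The same holds for all translates of this vector, and they span the submodule. By the claim, $E$ vanishes on $g_0^{\otimes n}\mathcal V$, and hence on the submodule.

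The success probability is thus at most the weight of $\rho^{\otimes n}$ on diagrams with $M-1$ rows. The nonzero eigenvalues of $C\rho C$ are the $q_i$, so Eq.~\eqref{eq:fullrank} evaluates this weight and gives Eq.~\eqref{eq:zerolb}.

\section{Reduction to a Guessing Game}
\label{app:game}

We relate recall of random patterns to the following game. A referee draws a Haar-random $U$, and splits $n$ into multinomial counts $(k,K,N)$ with probabilities $a/M$, $a(M-1)/M$ and $1-a$. The player learns the counts and receives $n$ registers of the form $U\ket m$. The label $m$ equals $1$ in $k$ of them, is uniform on $\{2,\dots,M\}$ in $K$ of them, and is uniform on $\{1,\dots,M\}$ in the $N$ ports. All labels are independent. The player wins by naming a port with $m=1$. We show that a recall algorithm with average fidelity $F$ yields a strategy whose winning probability $p_{\rm win}$ satisfies
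\begin{equation}\label{eq:reduction}
\sqrt F\leq\sqrt{p_{\rm win}}+\sqrt{\frac{n+1}{d-l}}+\frac n{\sqrt{2d}} .
\end{equation}
The proof is a Fourier expansion in the random signs, in the spirit of Ref.~\cite{zhandry}.

Fix the cue. Call a cell $(i,m)$ \emph{free} unless $i\in\mathcal L$ and $m=1$. The signs $x_i^{(m)}$ of the free cells are independent and uniform. Let $V$ be an isometry that implements the algorithm. We let it act on the neuron registers of $\ket\Psi^{\otimes n}$, and include $U$ in all averages.

Discard the terms of $\ket\Psi^{\otimes n}$ in which two neuron indices coincide. They have squared norm at most $n^2/(2d)$, which accounts for the last term of Eq.~\eqref{eq:reduction}. What remains is $\sum_{D}x_D\ket{\psi_D}$. Here $D$ runs over sets of at most $n$ free cells, $x_D$ is the product of their signs, and $\ket{\psi_D}$ does not depend on the free signs. The functions $x_D$ are orthonormal, and $\sum_D\Vert\psi_D\Vert^2\leq1$.

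Applying $\bra\phi$ to the output register gives the vector
\begin{equation}
\frac1{\sqrt{d-l}}\sum_D\sum_{i\notin\mathcal L}x_{D\triangle\{(i,1)\}}\bra iV\ket{\psi_D}.
\end{equation}
Among the terms with $(i,1)\notin D$, each monomial occurs at most $n+1$ times. By the Cauchy--Schwarz inequality, their sum has mean squared norm at most $(n+1)/(d-l)$. Among the terms with $(i,1)\in D$, each monomial occurs at most $d-l$ times. Their sum therefore has mean squared norm at most
\begin{equation}\label{eq:pwin}
\E_U\sum_D\sum_{i:(i,1)\in D}\big\Vert\bra iV\ket{\psi_D}\big\Vert^2 .
\end{equation}

It remains to realize Eq.~\eqref{eq:pwin} as a winning probability. The player draws a uniform neuron index for each register, outside $\mathcal L$ for the ports and inside $\mathcal L$ for the others, and gives up if two indices coincide. Together with the hidden labels, this samples $n$ uniform cells. So the free cells form the set $D$, without any coincidence, with probability $\Vert\psi_D\Vert^2$.

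The player attaches the drawn indices to the $K+N$ registers of $D$. To the other $k$ registers the player attaches the superposition, with the signs of the cue, of all $k$-tuples of distinct indices in $\mathcal L$ that do not occur in $D$. Finally the player superposes the $n!/k!$ placements of the registers of $D$. The placements are orthogonal because the indices identify them, so this is an isometry that depends on neither $U$ nor the labels. It produces $\ket{\psi_D}/\Vert\psi_D\Vert$. The player runs $V$, measures the output in the standard basis, and names the port with the observed index if there is one. This wins with the probability in Eq.~\eqref{eq:pwin}, which proves Eq.~\eqref{eq:reduction}.

\section{The Fidelity above Capacity}
\label{app:value}

Here $\kappa<1$. We first collect some identities, then bound $p_{\rm win}$, and then give a recall algorithm that meets the bound.

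\subsection{Identities}

Order the $L=K+k$ registers that are not ports so that the $k$ copies of $\ket u$ come last. We call these $L$ registers the reference. Its state is $X_k/(M-1)^K$, where
\begin{equation}
X_k=(\I-\ket u\bra u)^{\otimes K}\otimes(\ket u\bra u)^{\otimes k}.
\end{equation}
Let $S_k$ symmetrize registers $K+1,\dots,K+k$. Let $\Pi_{\lambda\nu}$ project onto the diagram $\lambda$ for the first $K$ registers and $\nu$ for all $L$. Write $f^\nu$ for the number of standard tableaux of shape $\nu$, and $[M]_\nu$ for the product of $M+{\rm content}$ over its boxes. The corresponding irreducible representation of ${\rm U}(M)$ has dimension $\dim_M\nu=f^\nu[M]_\nu/L!$.

The Jucys--Murphy elements $J_j=\sum_{i<j}\pi_{ij}$ commute, and $J_j$ measures the content of the $j$th box~\cite{ov}. Put
\begin{equation}
R_j=(M+J_j)^{-1},\qquad\zeta=\prod_{j=K+1}^L(1-R_j).
\end{equation}
Then $0<R_j\leq1$, and $\zeta$ is a scalar in $[0,1]$ on the range of each $\Pi_{\lambda\nu}$.

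(i) The average of $X_k$ over $U$ is
\begin{equation}\label{eq:twirl}
\bar X_k=\sum_{\lambda,\nu}\frac{k!\,[M-1]_\lambda}{[M]_\nu}\,\Pi_{\lambda\nu}S_k .
\end{equation}
To see this, note that by Pieri's rule the range of $S_k$ is multiplicity free under ${\rm U}(M)$ and permutations of the first $K$ registers. So $\bar X_k$ is a scalar on each nonzero block $\Pi_{\lambda\nu}S_k$, which has dimension $f^\lambda\dim_M\nu$. By the branching rule, the $\nu$-isotypic space contains the representation $\lambda$ of ${\rm U}(u^\perp)$ with multiplicity $f^\nu$. The $\binom Lk$ placements of the copies of $u$ contribute equally, so $\tr[\Pi_{\lambda\nu}X_k]=f^\nu\dim_{M-1}\lambda/\binom Lk$. Dividing by the dimension of the block gives Eq.~\eqref{eq:twirl}.

(ii) We have
\begin{equation}\label{eq:hecke}
kS_kR_LS_k=(1-\zeta)S_k .
\end{equation}
For $\pi=\pi_{j,j+1}$, the relation $\pi J_{j+1}=J_j\pi+1$ gives $R_j\pi-R_jR_{j+1}=\pi R_{j+1}$. For $K<j<L$, this swap is absorbed by $S_k$, and it commutes with $R_i$ for $i>j+1$. It follows that $S_kR_j\prod_{i=j+1}^L(1-R_i)S_k$ is unchanged when $j$ is increased by one, and so equals $S_kR_LS_k$. The sum over $j=K+1,\dots,L$ telescopes to Eq.~\eqref{eq:hecke}.

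(iii) Add a port as register $L+1$, and write $R=R_{L+1}$. On the $\nu$-isotypic space of the reference, the dimension formula gives
\begin{equation}\label{eq:ptrace}
\tr_{L+1}R=\sum_{\nu'}\frac{f^{\nu'}}{(L+1)f^\nu}\leq1 .
\end{equation}
Here $\nu'$ is obtained by adding a box to $\nu$ and has at most $M$ rows. Without that restriction the sum is one, so equality holds if $\nu$ has fewer than $M$ rows.

(iv) The placements of the projectors $X_k$, over all $k$ with $L$ fixed, sum to the identity. Given $L$, averages of permutation-invariant quantities can therefore be taken in the maximally mixed state. In particular, $\nu$ is distributed as the RSK shape of a uniform word.

Call $\nu$ \emph{good} if it has at most $(1-\beta)M$ rows. A diagram with at least $\ell$ rows requires a strictly decreasing subsequence of length $\ell$. Since $L$ is binomial, this has probability at most $\binom M\ell\Pr[{\rm Bin}(n,a/M)\geq\ell]$. The binomial variable has mean $(\kappa+o(1))M$ with $\kappa<1$. By the Chernoff bound, there is a constant $\beta>0$ such that $\nu$ is good except with probability $e^{-\Omega(M)}$. On the isotypic space of any $\nu'$ obtained from a good $\nu$, we have $R\leq1/(\beta M)$.

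(v) By Eq.~\eqref{eq:hecke}, $k\binom Lk=L\binom{L-1}{k-1}$ and unitary invariance,
\begin{equation}
\E[1-\zeta\mid L]=M^{-L}\sum_kk\binom Lk\tr[R_LX_k]
=LM^{-L}\tr\left[R_L(\I\otimes\ket u\bra u)\right]=\frac L{M^2}\,\frac{\tr R_L}{M^{L-1}} .
\end{equation}
Using (iii), (iv) and $\E L=an$, we conclude that
\begin{equation}\label{eq:mean}
\E[1-\zeta]\to\kappa .
\end{equation}

\subsection{Upper bound}

Fix $\lambda$ and the diagram $\nu'$ of the reference together with one port. On this block, $\zeta'=\zeta(1-R)$ is a scalar. Equation~\eqref{eq:twirl} gives $\bar X_{k+1}=w(k+1)S_{k+1}$ and $\bar X_k\otimes\I=wR^{-1}S_k$, with the same constant $w=k![M-1]_\lambda/[M]_{\nu'}$.

By Eq.~\eqref{eq:hecke}, the operator $(k+1)R^{1/2}S_{k+1}R^{1/2}$ has norm at most $1-\zeta'$. It is supported on the range of $S_k$, which commutes with $R$. Hence $(k+1)S_{k+1}\leq(1-\zeta')R^{-1}S_k$, and so
\begin{equation}\label{eq:dual}
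\bar X_{k+1}\leq g\bar X_k\otimes\I,\qquad
g=\begin{cases}1-\zeta+1/(\beta M)&\text{if $\nu$ is good},\\1&\text{otherwise}.\end{cases}
\end{equation}
Let $E_j$ be the measurement element for naming port $j$. Given the counts, the player wins with probability $\sum_j\tr[E_j(\bar X_{k+1}\otimes\I)]/[(M-1)^KM^N]$, where in the $j$th term $\bar X_{k+1}$ acts on the reference and port $j$. The bound in Eq.~\eqref{eq:dual} does not depend on $j$. Thus $p_{\rm win}\leq\E g=\kappa+o(1)$. Since $n^2/d\to0$, Eq.~\eqref{eq:reduction} gives $F\leq\kappa+o(1)$.

\subsection{A matching algorithm}

For the analysis, orthonormalize the known parts of the patterns by the Gram--Schmidt process, starting from $m=1$, and do the same for the erased parts. This leaves $\ket c$ and $\ket\phi$ unchanged. With probability tending to one, it moves $\ket\Psi$ by a squared distance $\bigO\big((\Vert\Gamma-\I\Vert_F^2+\Vert\Gamma'-\I\Vert_F^2)/M\big)$, a quantity of mean $\bigO(M/d)$. Since $nM/d\to0$, we may take the patterns to be orthogonal at a cost $o(1)$ in fidelity.

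The algorithm purifies the memory and measures $\{\ket c\bra c,C,Q\}$ on each neuron register. The labels are then distributed as in the game. Each port is maximally entangled with its neuron register, and projecting that register onto $\ket\phi$ projects the port onto $\ket u$. We may assume that $N\geq(1-a)n/2$, which fails with exponentially small probability.

Let $A=RS_{k+1}R$, which is a maximum confidence test for one port~\cite{croke}. Let $A_j$ be this operator for port $j$, and put
\begin{equation}
\mathcal A=\sum_jA_j,\qquad t=\frac N{M^2(k+1)}.
\end{equation}
Apply the square-root measurement~\cite{hw} with Kraus operators $A_j^{1/2}\mathcal A^{-1/2}$, where the inverse is taken on the support. On outcome $j$, output neuron register $j$. Comparing $\mathcal A^{-1/2}$ with $t^{-1/2}$ by the triangle inequality, and using $|1-\sqrt z|\leq|1-z|$, we obtain
\begin{equation}\label{eq:pgm}
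\sqrt F\geq\left(\E\,\frac Nt\,\frac{\tr[AX_{k+1}]}{M(M-1)^K}\right)^{1/2}-\Big(\E\big\langle(1-\mathcal A/t)^2\big\rangle\Big)^{1/2}-o(1).
\end{equation}

By Eq.~\eqref{eq:hecke}, $S_{k+1}AS_{k+1}=(1-\zeta')^2S_{k+1}/(k+1)^2$, and $\zeta'\leq\zeta$. The first expectation is therefore, up to $o(1)$, at least
\begin{equation}\label{eq:first}
\E\,\frac{M(1-\zeta)^2}{k+1}\geq\frac{(\E[1-\zeta])^2}{\E[(k+1)/M]}\to\kappa .
\end{equation}

We now show that the second expectation vanishes. The operator $e=M^{-1}\tr_{L+1}A$ is a scalar on each block $\Pi_{\lambda\nu}S_k$. The ports are independent and maximally mixed, so
\begin{equation}\label{eq:second}
\E\big\langle(1-\mathcal A/t)^2\big\rangle\leq\E(1-Ne/t)^2+\E\,\frac{N\langle A^2\rangle}{t^2}.
\end{equation}
Equation~\eqref{eq:twirl} and the relation $[M]_\nu/[M]_{\nu'}=R$ give
\begin{equation}
\frac{\tr[\Pi_{\lambda\nu}RX_{k+1}]}{\tr[\Pi_{\lambda\nu}X_k]}
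=(k+1)\frac{\tr[\Pi_{\lambda\nu}A]}{\tr[\Pi_{\lambda\nu}S_k]}=(k+1)Me .
\end{equation}
Thus $Ne/t$ is the conditional mean, given $(k,\lambda,\nu)$, of the operator $O=M\bra u_{L+1}R\ket u_{L+1}$ on the reference. This operator is permutation invariant, so by (iv) its moments can be computed in the maximally mixed state. They do not depend on $u$, and averaging over a uniform $u$ gives
\begin{equation}
\langle O\rangle=\frac{\tr R}{M^L},\qquad
\langle O^2\rangle=\frac M{M+1}\,\frac{\tr[(\tr_{L+1}R)^2]+\tr R^2}{M^L}.
\end{equation}
By (iii) and (iv), $\E\langle O\rangle\to1$ and $\E\langle O^2\rangle\leq1+1/(\beta M)+e^{-\Omega(M)}$. Jensen's inequality shows that the first term of Eq.~\eqref{eq:second} tends to zero.

For good $\nu$ we have $\langle A^2\rangle\leq e/(\beta M)^2$ and $Ne/t\leq1/\beta$. The second term is then at most $(k+1)/(\beta^3N)$, which has mean $\bigO(1/M)$. The other diagrams contribute ${\rm poly}(M)e^{-\Omega(M)}$. Equation~\eqref{eq:pgm} now gives $F\geq\kappa-o(1)$, which completes the proof of Eq.~\eqref{eq:law}.

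\subsection{The full pattern}

The upper bound on $F$, together with Eq.~\eqref{eq:pgm}, forces the left side of Eq.~\eqref{eq:first} to converge to $\kappa$. With $z=(k+1)/M$, it follows that $\E[(1-\zeta-z)^2/z]\to0$. Since $z\to\kappa$ in mean, the Cauchy--Schwarz inequality gives $\E|g-\kappa|\to0$.

Suppose that the output of an algorithm has average weight $v$ on the erased neurons. The corresponding player names a port with probability at most $v+o(1)$, so Eq.~\eqref{eq:dual} gives $p_{\rm win}\leq\kappa v+o(1)$. The average fidelity of the output with $\ket c$ is at most $1-v$. By Eq.~\eqref{eq:reduction} and the triangle inequality, its average fidelity with $\ket{x^{(1)}}$ is at most
\begin{equation}
\left(\sqrt{a(1-v)}+\sqrt{(1-a)\kappa v}\right)^2+o(1)\leq a+(1-a)\kappa+o(1).
\end{equation}

\end{document}
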